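\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\gp}{\gamma'}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Endpoint Maximal Regularity for Viscous Hamilton--Jacobi Equations without Equi-integrability, and the Sharp Concentration Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximal regularity problem of P.-L. Lions asks whether each term of
$$-\Delta u+|Du|^\gamma=f\quad\text{in }\T^d$$
is as integrable as $f$. At the critical exponent $q_c=d(\gamma-1)/\gamma$, estimates were known for small or equi-integrable sources. For all $d\ge2$ and $\gamma>1$, we bound $|Du|^\gamma$ pointwise by a maximal function of $f$. When $q_c>1$, this gives an $L^{q_c}\to L^{q_c,\infty}$ estimate with no further assumption. For all $q>\max\{1,q_c\}$ it gives maximal $L^q$ regularity with linear dependence on $f$. We then show that the strong endpoint estimate holds under the condition $\|f^-\|_{L^{q_c}}\le\Lambda$ if and only if $\Lambda<\Lambda_*$, where $\Lambda_*$ is the solvability threshold of the equation in $\R^d$. Finally, we compute $\Lambda_*$ when $\gamma\le2$ or $q_c\le2$.
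\end{abstract}

\section{Introduction}

This paper concerns the viscous Hamilton--Jacobi equation
\begin{equation}\label{HJ}
 \N[u]:=-\Delta u+|Du|^\gamma=f
\end{equation}
on $\T^d=\R^d/\mathbb Z^d$, with $d\ge2$ and $\gamma>1$. Set
\[
 \gp=\frac{\gamma}{\gamma-1},\qquad \beta=\frac1{\gamma-1},\qquad q_c=\frac d{\gp}.
\]
P.-L. Lions conjectured that an $L^q$ bound on $f$ controls $D^2u$ and $|Du|^\gamma$ in $L^q$ when $q>q_c$. The role of $q_c$ comes from the scaling
\begin{equation}\label{scaling}
 u\mapsto r^{\beta-1}u(x+r\,\cdot),\qquad f\mapsto r^{\gp}f(x+r\,\cdot),
\end{equation}
which preserves both the equation and the $L^{q_c}$ norm of the source.

Gradient bounds for \eqref{HJ} go back to Lions \cite{Lions}. Cirant and Goffi \cite{CG} proved the conjecture for $q>\max\{2,q_c\}$. Cirant and Verzini \cite{CV} obtained local estimates for $\gamma>2$ and $q>q_c$, starting from the H\"older bounds of Dall'Aglio and Porretta \cite{DP}. The subquadratic case is treated in \cite{G23,CKWZ}. In these results the bound is an unspecified function of $\|f\|_{L^q}$. A linear bound is known for $d=\gamma=q=2$, and the general case is listed as open in \cite{CGL} and in the 2026 survey \cite{G26}.

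At $q=q_c$, a bound on $\|f\|_{L^{q_c}}$ does not control $\|D^2u\|_{L^{q_c}}$. Estimates for equi-integrable families of sources were proved, under various boundary conditions, by Goffi \cite{G23} for $\gamma<2$ and by Cirant, Goffi and Leonori \cite{CGL} for $\gamma>d/(d-2)$. The latter paper also treats small sources. The closest work to ours is that of Kong \cite{Kong}. It shows, for all $\gamma>2$, that $D^2u$ and $|Du|^\gamma$ stay bounded in $L^{q_c}(\T^d)$ when $f$ ranges over a bounded equi-integrable subset of $L^{q_c}$. Kong and Zeng \cite{KZ} proved a parabolic version under the same hypothesis.

Our purpose is to determine what holds at the endpoint without equi-integrability. We call an exponent $s<\infty$ \emph{admissible} if $s>1$ and $s\ge q_c$. A \emph{strong solution} is a solution in $W^{2,s}_\loc$ for some admissible $s$. By Sobolev embedding, it has $Du\in L^{\gamma s}_\loc$. Functions on $\T^d$ are extended periodically, and $M$ is the Hardy--Littlewood maximal operator.

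\begin{theorem}\label{thm1}
Let $d\ge2$ and $\gamma>1$.
\begin{enumerate}
\item[(i)] Let $s$ be admissible and let $u\in W^{2,s}(B_R(x))$ solve \eqref{HJ}. If $x$ is a Lebesgue point of $Du$, then
\begin{equation}\label{pointwise}
 |Du(x)|^\gamma\le C(d,\gamma,s)\Big(R^{-\gp}+\sup_{0<r\le R}\Big(\fint_{B_r(x)}|f|^s\Big)^{1/s}\Big).
\end{equation}
\item[(ii)] If $q_c>1$, every strong solution on $\T^d$ satisfies
\begin{equation}\label{weak}
 \|D^2u\|_{L^{q_c,\infty}}+\big\||Du|^\gamma\big\|_{L^{q_c,\infty}}\le C(d,\gamma)\|f\|_{L^{q_c}}.
\end{equation}
\item[(iii)] If $\max\{1,q_c\}<q<\infty$, every strong solution on $\T^d$ satisfies
\begin{equation}\label{linear}
 \|D^2u\|_{L^q}+\big\||Du|^\gamma\big\|_{L^q}\le C(d,\gamma,q)\|f\|_{L^q}.
\end{equation}
\end{enumerate}
\end{theorem}

Our second result identifies exactly when the strong endpoint estimate survives. Let $q_c>1$, that is, $\gamma>d/(d-1)$. Call a function $0\le g\in C_c^\infty(\R^d)$ \emph{solvable} if $\N[w]=-g$ has a solution $w\in C^2(\R^d)$, and define
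\[
 \Lambda_*=\Lambda_*(d,\gamma):=\inf\big\{\|g\|_{L^{q_c}(\R^d)}:\ 0\le g\in C_c^\infty(\R^d)\text{ is not solvable}\big\}.
\]

\begin{theorem}\label{thm2}
Let $d\ge2$ and $\gamma>d/(d-1)$. Then $0<\Lambda_*<\infty$, and the following hold.
\begin{enumerate}
\item[(i)] Let $0<\Lambda<\Lambda_*$ and $0<r_0\le1/2$. If $u$ is a strong solution on $\T^d$ and $f^-=\max\{-f,0\}$ satisfies $\sup_x\|f^-\|_{L^{q_c}(B_{r_0}(x))}\le\Lambda$, then
\begin{equation}\label{strong}
 \|D^2u\|_{L^{q_c}}+\big\||Du|^\gamma\big\|_{L^{q_c}}
 \le C(d,\gamma,\Lambda)\Big(\|f\|_{L^{q_c}}+\Big(\log\frac1{r_0}\Big)^{1/q_c}\|f^-\|_{L^{q_c}}\Big).
\end{equation}
In particular, $\|f^-\|_{L^{q_c}(\T^d)}\le\Lambda$ implies \eqref{linear} with $q=q_c$ and $C=C(d,\gamma,\Lambda)$.
\item[(ii)] There are strong solutions $u_n$ on $\T^d$ with $\|f_n^-\|_{L^{q_c}}\le\Lambda_*$ and $\sup_n\|f_n\|_{L^{q_c}}<\infty$, such that $\||Du_n|^\gamma\|_{L^{q_c}}\to\infty$.
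\end{enumerate}
\end{theorem}

\begin{remark}
An equi-integrable family satisfies the hypothesis of Theorem \ref{thm2}(i) for every $\Lambda>0$, with $r_0$ read off from its modulus. Hence \cite[Theorem~1.1]{Kong} follows, with an explicit bound and in the whole range $q_c>1$. Theorem \ref{thm2} also allows arbitrary concentration of $f^+$, and concentration of $f^-$ below the sharp level. The Lorentz space on the left of \eqref{weak} and the logarithm in \eqref{strong} are optimal; see Remark \ref{optimal}.
\end{remark}

Our last result concerns the value of the threshold. With $B$ the Beta function, put
\[
 \Lambda_0:=d\,(d-\gp)^{\beta}\Big(\int_{\R^d}\frac{dx}{(1+|x|^\gamma)^d}\Big)^{1/q_c}
 =d\,(d-\gp)^\beta\Big(\frac{|\mathbb S^{d-1}|}{\gamma}B(q_c,d-q_c)\Big)^{1/q_c}.
\]

\begin{theorem}\label{thm3}
Let $\gamma>d/(d-1)$. Then $\Lambda_*\le\Lambda_0$, with equality if $\gamma\le2$ or $q_c\le2$.
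\end{theorem}

Thus the threshold is explicit for $d=2$ and all $\gamma>2$, and for $d=3$ and $3/2<\gamma\le3$. We do not know whether $\Lambda_*=\Lambda_0$ when both $\gamma>2$ and $q_c>2$. Theorem \ref{thm2} is sharp in that range as well.

The proof of Theorem \ref{thm1} follows \cite{CV,Kong} in combining blow-up with a Liouville theorem. The idea of normalizing the critical energy to gain strong compactness is taken from \cite{Kong}. We choose the blow-up point by the doubling procedure of Pol\'a\v cik, Quittner and Souplet \cite{PQS}, so that no H\"older estimate is needed. The main new step for Theorem \ref{thm2} shows that a source concentrating at one point below the level $\Lambda_*$ leaves no singularity in the limit. We then count the scales at which the source is not of this form, and conclude by Hedberg's splitting \cite{Hed}.

For $\gamma\le2$, Theorem \ref{thm3} rests on Talenti's symmetrization \cite{Tal2}. This method was applied to equations like \eqref{HJ} by Ferone and Messano \cite{FM}, and the case $\gamma=2$ is classical. For $\gamma>2$ we use instead a contact argument of Alexandrov--Bakelman--Pucci type, in the spirit of Cabr\'e \cite{Cab}. It is related to \v Sver\'ak's quasiconvex functions of the Hessian \cite{Sv} and to recent work on the Burkholder function \cite{Gue,MTY}; Mellin transforms also appear in \cite{Gue}.

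Section \ref{s2} contains the basic example and the preliminary lemmas. Section \ref{s3} proves two uniform smallness estimates and \eqref{pointwise}. Section \ref{s4} completes the proofs of Theorems \ref{thm1} and \ref{thm2}. Section \ref{s5} proves Theorem \ref{thm3}.

\section{Preliminary results}\label{s2}

We use the classical $W^{2,s}$ and Schauder theory \cite{GT} freely. When $q_c>1$, set $N=d-\gp>0$. For $\rho\ge0$, let $W_\rho$ be a radial function with
\[
 W_\rho'(r)=N^\beta r(\rho^\gamma+r^\gamma)^{-\beta},\qquad\text{and let }U:=W_0,\text{ so that }U'(r)=N^\beta r^{-\beta}.
\]
Put $e=x/|x|$, $h=|DW_\rho|^\gamma/N$, $\lambda=N^\beta\rho^\gamma(\rho^\gamma+r^\gamma)^{-\gp}$ and $\mu=h+\lambda$. Then $\mu=N^\beta(\rho^\gamma+r^\gamma)^{-\beta}$, and differentiation gives
\begin{equation}\label{bubble}
 DW_\rho=\mu x,\quad D^2W_\rho=\mu I-\gp h\,e\otimes e,\quad \N[W_\rho]=-d\lambda,\quad \rho=\frac{(N\lambda)^{1/\gamma}}{\mu}.
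\end{equation}
Thus $\|\N[W_\rho]\|_{L^{q_c}}=\Lambda_0$ for $\rho>0$, and $\N[U]=0$ away from the origin. Known counterexamples \cite{CG,Kong} regularize $U$. The regularization $W_\rho$ lets us keep track of the size of $f^-$.

\begin{proposition}\label{example}
Let $q_c>1$. There are $a,c,C>0$ and solutions $u_\rho\in W^{2,\infty}(\T^d)$, $0<\rho<a$, constant outside $B_{1/4}$, whose sources satisfy
\[
 \|f_\rho^-\|_{L^{q_c}}\le\Lambda_0,\qquad f_\rho^-\le C\rho^{-\gp},\qquad \|f_\rho\|_{L^{q_c}}\le C,
\]
while $|Du_\rho|^\gamma\ge c|x|^{-\gp}$ for $\rho\le|x|\le a$.
\end{proposition}

\begin{proof}
Define $a$ by $a(1+1/N)=1/4$. Let $\chi(r)$ be continuous, equal to $1$ on $[0,a]$, affine on $[a,1/4]$, and zero afterwards. Let $u_\rho$ be radial with $u_\rho'=\chi W_\rho'$. Then
\[
 f_\rho=\chi\N[W_\rho]-\chi'W_\rho'-(\chi-\chi^\gamma)(W_\rho')^\gamma.
\]
On $(a,1/4)$ we have $-\chi'=N/a\ge N/r\ge(W_\rho')^{\gamma-1}$. Hence $f_\rho\ge\chi\N[W_\rho]$, and all the claims follow from \eqref{bubble}.
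\end{proof}

\begin{remark}\label{optimal}
As $\rho\to0$, the functions $|Du_\rho|^\gamma$ are unbounded in $L^{q_c,t}$ for every $t<\infty$. So \eqref{weak} cannot be improved in the Lorentz scale, and \eqref{pointwise} fails for $s<q_c$. Also, $f_\rho$ satisfies the hypothesis of Theorem \ref{thm2}(i) with $r_0=c(\Lambda)\rho$, while $\||Du_\rho|^\gamma\|_{L^{q_c}}^{q_c}\ge c\log(a/\rho)$. So the logarithmic factor in \eqref{strong} is optimal.
\end{remark}

We next record three linear estimates. Let $s$ be admissible and $v\in W^{2,s}(B_1)$. Write $v$ as the Newtonian potential of $1_{B_1}\Delta v$ plus a harmonic function. This gives
\[
 |Dv(x)|\le C\fint_{B_1}|Dv|+C\int_{B_1}\frac{|\Delta v(y)|}{|x-y|^{d-1}}\,dy\qquad\text{for a.e. }x\in B_{1/2}.
\]
The last integral operator maps $L^s(B_1)$ to $L^{\gamma s}(B_1)$, because $s$ is admissible. Splitting $B_1$ into $B_{2^{1-k}}$ and dyadic annuli, we obtain for $k\ge1$
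\begin{equation}\label{pot1}
 \Big(\fint_{B_{2^{-k}}}|Dv|^{\gamma s}\Big)^{1/\gamma s}\le C\fint_{B_1}|Dv|+C\sum_{j=0}^{k-1}2^{-j}\Big(\fint_{B_{2^{-j}}}|\Delta v|^s\Big)^{1/s}.
\end{equation}
Averaging the pointwise bound over shrinking balls and rescaling, we also get, at each Lebesgue point $x$ of $Dv$ and with $r_j=2^{-j}R$,
\begin{equation}\label{pot2}
 |Dv(x)|\le C\fint_{B_R(x)}|Dv|+C\sum_{j\ge0}r_j\fint_{B_{r_j}(x)}|\Delta v|.
\end{equation}
Finally, for $A,A'>0$, splitting the sum where the two terms of the minimum agree gives
\begin{equation}\label{hedberg}
 \sum_{j\ge0}r_j\min\{A,A'r_j^{-\gp}\}\le CA^{1/\gamma}(A')^{1/\gp}.
\end{equation}

\begin{lemma}\label{small}
There is $\eta_0=\eta_0(d,\gamma,s)>0$ with the following property. Let $u\in W^{2,s}(B_1)$ solve \eqref{HJ}, with $\|Du\|_{L^{\gamma s}(B_1)}\le\eta_0$ and $\sup_{r\le1}(\fint_{B_r}|f|^s)^{1/s}\le\eta_0$. If $0$ is a Lebesgue point of $Du$, then $|Du(0)|\le1$.
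\end{lemma}

\begin{proof}
Let $A_k$ be the left side of \eqref{pot1} for $v=u$. By the equation, $A_0\le C_0\eta_0$ and $A_k\le C_0(\eta_0+\max_{j<k}A_j^\gamma)$. Choose $\eta_0$ with $(2C_0\eta_0)^\gamma\le\eta_0$ and $2C_0\eta_0\le1$. By induction, $A_k\le2C_0\eta_0\le1$ for all $k$.
\end{proof}

The quantity
\[
 \mathcal E(u;x,r):=r^{\beta-d/(\gamma s)}\|Du\|_{L^{\gamma s}(B_r(x))}
\]
is invariant under \eqref{scaling}. The exponent of $r$ is nonnegative, so $\mathcal E$ decreases when the ball is replaced by a ball contained in it.

\begin{lemma}\label{compact}
There is $\eta_1\in(0,\eta_0]$ with the following property. Let $u_n\in W^{2,s}_\loc$ solve \eqref{HJ} on open sets exhausting a connected open set $\Omega$, with $f_n\to0$ in $L^s_\loc(\Omega)$. Suppose that each $x\in\Omega$ has a ball $B_{r(x)}(x)\Subset\Omega$ with $\mathcal E(u_n;x,r(x))\le\eta_1$ for large $n$. Then, up to constants and a subsequence, $u_n\to u$ in $W^{2,s}_\loc(\Omega)$. Moreover, $u\in C^3(\Omega)$, $\N[u]=0$ and $|Du(x)|\le r(x)^{-\beta}$.
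\end{lemma}

\begin{proof}
After subtracting constants, $u_n$ is bounded in $W^{1,\gamma s}_\loc$. By the equation it is bounded in $W^{2,s}_\loc$. So a subsequence converges to some $u$ in $L^{\gamma s}_\loc\cap W^{1,s}_\loc$, with $Du_n\to Du$ a.e. Then $|Du_n|^\gamma\rightharpoonup|Du|^\gamma$ in $L^s_\loc$, and $\N[u]=0$.

Rescale one of the given balls to $B_1$. Let $z_n=u_n-u$ and $\phi\in C_c^\infty(B_1)$. The Sobolev and Calder\'on--Zygmund inequalities applied to $\phi z_n$, followed by H\"older's inequality, give
\[
 \|\phi Dz_n\|_{L^{\gamma s}}\le C\|\phi\Delta z_n\|_{L^s}+o(1)\le C\gamma(2\eta_1)^{\gamma-1}\|\phi Dz_n\|_{L^{\gamma s}}+o(1),
\]
with $C$ independent of $\phi$. For small $\eta_1$, both $\phi Dz_n$ and $\phi\Delta z_n$ therefore tend to zero in these norms. This proves the strong convergence. By Lemma \ref{small}, $Du$ is locally bounded. Elliptic regularity then gives $u\in C^3$, and Lemma \ref{small} gives the bound at $x$.
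\end{proof}

We close this section with a simple case of the Liouville theorem in \cite{Lions}.

\begin{lemma}\label{liouville}
If $v\in C^3(\R^d)$ has bounded gradient and $\N[v]=0$, then $v$ is constant.
\end{lemma}

\begin{proof}
With $b=\gamma|Dv|^{\gamma-2}Dv$, the function $P=|Dv|^2$ satisfies
\[
 \Delta P-b\cdot DP=2|D^2v|^2\ge\tfrac2dP^\gamma.
\]
At a maximum point of $P-\varepsilon\sqrt{1+|x|^2}$ this gives $P^\gamma\le C\varepsilon$. Hence $P(x)\le(C\varepsilon)^{1/\gamma}+\varepsilon\sqrt{1+|x|^2}$ for all $x$. Let $\varepsilon\to0$.
\end{proof}

\section{Uniform smallness estimates}\label{s3}

\subsection{Small sources and the pointwise estimate}

The next statement assumes no bound on the solution.

\begin{proposition}\label{epsreg}
Let $s$ be admissible and $\eta>0$. There is $L=L(d,\gamma,s,\eta)\ge1$ such that every solution $u\in W^{2,s}(B_L)$ with $\|f\|_{L^s(B_L)}\le1/L$ satisfies $\|Du\|_{L^{\gamma s}(B_1)}\le\eta$.
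\end{proposition}

\begin{proof}
We may assume $\eta\le\eta_1$. If the claim fails, there are solutions $u_n$ in $B_{4n}$ with $\|f_n\|_{L^s(B_{4n})}\to0$ and $\mathcal E(u_n;0,1)>\eta$.

Start from $(x,r)=(0,1)$. If some $x'$ with $|x'-x|\le nr$ has $\mathcal E(u_n;x',r/2)>\eta$, replace $(x,r)$ by $(x',r/2)$ and repeat. The centres stay in $B_{2n}$. The process stops, by absolute continuity of the integral of $|Du_n|^{\gamma s}$.

Let $v_n$ be the rescaling \eqref{scaling} of $u_n$ at the final pair $(x,r)$. Since $r\le1$ and $s\ge q_c$, its source tends to zero in $L^s(B_{2n})$. Moreover,
\[
 \|Dv_n\|_{L^{\gamma s}(B_1)}>\eta,\qquad \mathcal E(v_n;y,1/2)\le\eta\quad\text{for }|y|\le n.
\]
Lemma \ref{compact} gives a limit $v\in C^3(\R^d)$ with $\N[v]=0$, $|Dv|\le2^\beta$ and $\|Dv\|_{L^{\gamma s}(B_1)}\ge\eta$. This contradicts Lemma \ref{liouville}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
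Let $F$ be the supremum in \eqref{pointwise}, which we may assume finite. Take $L$ from Proposition \ref{epsreg} with $\eta=\eta_0$. Rescale at $x$ with $r=c\min\{R,F^{-1/\gp}\}$, where $c\le1/L$. The $L^s$ averages of the new source over the balls $B_t$, $t\le L$, are at most $c^{\gp}$. For $c=c(d,\gamma,s)$ small, Proposition \ref{epsreg} applies, and then so does Lemma \ref{small}. We obtain $|Du(x)|\le r^{-\beta}$, which is \eqref{pointwise}.
\end{proof}

\subsection{Sources concentrating at a point}

In this subsection $q=q_c>1$, and $\|\cdot\|_t$ is the $L^t$ norm. We first show that a subsolution for a concentrated source can be localized at almost no cost.

\begin{lemma}\label{cutoff}
Let $0\le g\in C_c^\infty(B_\sigma)$ be solvable, with $\sigma\le1/100$. There is $w\in C_c^2(B_{\sqrt\sigma})$ such that
\[
 \|(\N[w]+g)^+\|_q\le C(d,\gamma)|\log\sigma|^{1/q-1}.
\]
\end{lemma}

\begin{proof}
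Let $\N[w_0]=-g$ in $\R^d$, and let $a(r)$ be the mean of $w_0$ over $\partial B_r$. For $r=|x|\ge2\sigma$, estimate \eqref{pointwise} gives $|Dw_0|\le Cr^{-\beta}$. Hence $|a'|\le Cr^{-\beta}$ and $|w_0-a|\le Cr^{1-\beta}$ there.

Put $\ell=|\log\sigma|$. Choose a smooth radial $\chi\in C_c^\infty(B_{\sqrt\sigma})$ with $0\le\chi\le1$, $\chi=1$ on $B_{2\sigma}$, and $r|\chi'|+r^2|\chi''|\le C/\ell$. Define
\[
 w=\chi(w_0-a)-\int_{|x|}^\infty\chi a'\,dr,\qquad\text{so that}\qquad Dw=\chi Dw_0+(w_0-a)D\chi.
\]
In $B_{2\sigma}$, $w-w_0$ is constant. For $2\sigma\le r\le\sqrt\sigma$, the bounds above and $\chi^\gamma\le\chi$ give
\[
 \N[w]\le\chi\N[w_0]+C\ell^{-1}r^{-\gp}=C\ell^{-1}r^{-\gp}.
\]
The $L^q$ norm of the right side over this annulus is at most $C\ell^{1/q-1}$.
\end{proof}

\begin{proposition}\label{neck}
Let $0<\Lambda<\Lambda_*$ and $\eta>0$. There is $L=L(d,\gamma,\Lambda,\eta)\ge2$ such that every solution $u\in W^{2,q}(B_L)$ with
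\[
 \|f^-\|_{L^q(B_L)}\le\Lambda,\qquad \|f\|_{L^q(B_L\setminus B_{1/L})}\le1/L
\]
satisfies $\int_{B_1}|Du|^\gamma\le\eta+\int_{B_1}|f|$.
\end{proposition}

\begin{proof}
Suppose that $u_n$ violates the claim with $L=n$. The map $\N:W^{2,q}(B_n)\to L^q(B_n)$ is continuous. So, after increasing $\Lambda$ slightly, we may assume that $u_n$ is smooth, $\|f_n^-\|_{L^q(B_n)}\le\Lambda$, and $f_n\to0$ in $L^q_\loc(\R^d\setminus\{0\})$.

By Proposition \ref{epsreg}, Lemma \ref{compact} applies in $\R^d\setminus\{0\}$ with $r(x)=c|x|$. Hence, up to constants and a subsequence, $u_n\to u$ in $W^{2,q}_\loc(\R^d\setminus\{0\})$. The limit is $C^3$ away from the origin, and there
\begin{equation}\label{limit}
 \N[u]=0,\qquad |Du|\le C|x|^{-\beta}.
\end{equation}
It suffices to prove that $u$ is constant. Indeed, the trace theorem then gives
\[
 \int_{B_1}(|Du_n|^\gamma-f_n)=\int_{\partial B_1}\partial_\nu u_n\to0,
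\]
contrary to the choice of $u_n$.

\medskip\noindent\textbf{Step 1: comparison across the origin.}
Let $v\in C^2(\overline B_T)$ satisfy $\N[v]\le-c<0$ in $B_T$ and $v\le u$ on $\partial B_T$. We claim that $v\le u$ in $B_T\setminus\{0\}$.

Let $\psi\in C_c^\infty(B_T)$ equal $1$ on $B_{T/2}$. Put $\tilde u_n=\psi u_n+(1-\psi)u$ and $\tilde f_n=\N[\tilde u_n]$. For $\sigma_n\to0$ slowly enough, $\|\tilde f_n\|_{L^q(B_T\setminus B_{\sigma_n})}\to0$. Choose $0\le g_n\in C_c^\infty(B_{\sigma_n})$ with $\|g_n\|_q\le\Lambda$ and $\|g_n-f_n^-1_{B_{\sigma_n}}\|_q\to0$. Fix $\theta\in(0,1)$ with $\Lambda/\theta<\Lambda_*$. Then $g_n/\theta$ is solvable, and Lemma \ref{cutoff} provides $w_n\in C_c^2(B_{\sqrt{\sigma_n}})$ with
\[
 \|(\theta\N[w_n]-\tilde f_n)^+\|_{L^q(B_T)}\to0.
\]
Let $I_n$ be the indicator function of $\overline B_{\sqrt{\sigma_n}}$. There is $K$, independent of $n$, such that in $B_T$, for every $\xi\in\R^d$,
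\begin{equation}\label{convex}
 |Dv+\theta Dw_n+\xi|^\gamma\le|Dv|^\gamma+\frac c2+\theta|Dw_n|^\gamma+K|\xi|^\gamma+KI_n.
\end{equation}
Where $I_n=0$, this holds because $Dw_n=0$ and $Dv$ is bounded. Where $I_n=1$, it follows from convexity with weights $\theta$ and $1-\theta$.

The function $\theta\N[w_n]-\tilde f_n+KI_n$ is upper semicontinuous on $\overline B_T$, and its positive part tends to zero in $L^q$. It therefore has a majorant $0\le E_n\in C_c^\infty(\R^d)$ with $\|E_n\|_q\to0$. For large $n$, the function $K^\beta E_n$ is solvable. Multiplying a solution by $K^{-\beta}$, we obtain $\zeta_n\in C^2(\R^d)$ with
\[
 -\Delta\zeta_n+K|D\zeta_n|^\gamma=-E_n,\qquad \int_{B_{2T}}\zeta_n=0.
\]
By Proposition \ref{epsreg}, $D\zeta_n\to0$ in $L^{\gamma q}(B_{2T})$, so $\zeta_n\to0$ in $L^1(B_{2T})$. Since $\zeta_n$ is subharmonic, $\sup_{B_T}\zeta_n\le o(1)$.

Put $v_n=v+\theta w_n+\zeta_n$. By \eqref{convex}, $\N[v_n]\le\tilde f_n-c/2$ in $B_T$. Thus $v_n-\tilde u_n$ has no interior maximum, and
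\[
 v_n-\tilde u_n\le\max_{\partial B_T}(v-u+\zeta_n)\le o(1)\quad\text{in }B_T.
\]
Passing to the limit in $L^1_\loc(B_T\setminus\{0\})$ proves the claim.

\medskip\noindent\textbf{Step 2: the limit is constant.}
Since $\beta<d-1$, \eqref{limit} shows that $u\in W^{1,\gamma}_\loc(\R^d)$, and that the flux of $Du$ through $\partial B_r$ vanishes as $r\to0$. Hence $\N[u]=0$ in $\mathcal D'(\R^d)$. By Jensen's inequality, the mollifications $u^\delta$ satisfy $\N[u^\delta]\le0$.

Fix $y\in\R^d$ and $T>2|y|$. Choose $\kappa>0$ so small that $\N[\kappa|x|^2]<0$ on $\overline B_T$. By convexity, Step 1 applies to $(1-\tau)u^\delta(\cdot+y)+\tau\kappa|x|^2$ plus a suitable constant, for $0<\tau<1$. Letting $\tau,\delta\to0$, we get for $x\in B_T\setminus\{0,-y\}$
\[
 u(x+y)-u(x)\le\max_{\partial B_T}\big(u(\cdot+y)-u\big)\le C|y|T^{-\beta}.
\]
Let $T\to\infty$. Since $y$ is arbitrary, $u$ is constant.
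\end{proof}

\section{Maximal regularity}\label{s4}

Throughout this section, $G=|Du|^\gamma$.

\begin{proof}[Proof of Theorem \ref{thm1}(ii) and (iii)]
Letting $R\to\infty$ in \eqref{pointwise} gives $G\le C(M|f|^s)^{1/s}$ a.e. For (ii), take $s=q_c$ and use the weak $(1,1)$ bound for $M$. For (iii), take an admissible $s<q$ with $u\in W^{2,s}$, and use the boundedness of $M$ on $L^{q/s}$. The Hessian bounds follow from $\Delta u=G-f$ and the Calder\'on--Zygmund inequality. That inequality holds in $L^{q_c,\infty}$ by interpolation.
\end{proof}

From now on, $q=q_c>1$. There is $\varepsilon_0=\varepsilon_0(d,\gamma)\in(0,1)$ such that, on $\T^d$,
\begin{equation}\label{smalldata}
 \|f\|_q\le\varepsilon_0\quad\Longrightarrow\quad\|D^2u\|_q+\|G\|_q\le C\|f\|_q.
\end{equation}
Indeed, Proposition \ref{epsreg} makes $\|Du\|_{\gamma q}$ as small as we wish, and
\[
 \|G\|_q\le C\|Du\|_{\gamma q}^{\gamma-1}\|\Delta u\|_q\le C\|Du\|_{\gamma q}^{\gamma-1}(\|G\|_q+\|f\|_q).
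\]

\subsection{The estimate below the threshold}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
By \eqref{smalldata}, we may assume $\|f\|_q\ge\varepsilon_0$. It suffices to bound $\|G\|_q$. Let $\delta\in(0,1)$, to be fixed in Step 3. Take $L_1$ from Proposition \ref{epsreg}, with $s=q$, so that its conclusion implies $\fint_{B_1}G\le\delta$. Take $L_2$ from Proposition \ref{neck} with $\eta=\delta|B_1|(2L_1+1)^{-d}$. Put
\[
 K=8L_2(2L_1+1),\qquad r_1=\frac1{8K},\qquad d\nu=|f|^q\,dx.
\]

\medskip\noindent\textbf{Step 1: the concentration set.}
Let $\varepsilon>0$, to be fixed in Step 2. Consider the open balls in $\T^d$ with radius at most $1/4$ and $\nu$-measure at least $\varepsilon$. Select such balls successively, each of least radius among those disjoint from the ones already selected. The process stops after at most $\|f\|_q^q/\varepsilon$ steps. Let $S$ be the set of selected centres. Each ball of the family meets a selected ball of no larger radius. Hence
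\begin{equation}\label{light}
 \nu(B_t(z))<\varepsilon\qquad\text{whenever }t\le\min\{1/4,\dist(z,S)/2\}.
\end{equation}

\medskip\noindent\textbf{Step 2: good scales.}
Suppose that $r\le r_1$ and
\begin{equation}\label{good}
 \|f^-\|_{L^q(B_{Kr}(x))}\le\Lambda,\qquad \diam\big(S\cap B_{Kr}(x)\big)\le r/K.
\end{equation}
We claim that, if $\varepsilon$ is small in terms of $d,\gamma,L_1,L_2$, then
\begin{equation}\label{average}
 \fint_{B_r(x)}G\le\delta r^{-\gp}+C_\delta Mf(x).
\end{equation}
If $\dist(x,S)\ge2L_1r$, then $\nu(B_{L_1r}(x))<\varepsilon\le L_1^{-q}$ by \eqref{light}. Proposition \ref{epsreg} then gives \eqref{average}.

Otherwise choose $y\in S$ with $|x-y|<2L_1r$, and put $r'=(2L_1+1)r$. By \eqref{good}, the annulus $A=B_{L_2r'}(y)\setminus B_{r'/L_2}(y)$ lies at distance at least $r'/(2L_2)$ from $S$. Cover it by $C(d,L_2)$ balls of radius $r'/(4L_2)$ centred in $A$. By \eqref{light}, $\nu(A)\le C(d,L_2)\varepsilon\le L_2^{-q}$. Proposition \ref{neck}, rescaled to $B_{r'}(y)\supset B_r(x)$, gives
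\[
 \int_{B_r(x)}G\le\eta(r')^{d-\gp}+\int_{B_{2r'}(x)}|f|,
\]
and \eqref{average} follows.

\medskip\noindent\textbf{Step 3: absorption.}
For $i=1,2$, let $\rho_i(x)>0$ be the supremum of all $R\le r_1$ such that the $i$-th condition in \eqref{good} holds for every $r\le R$. Put $\rho=\min\{\rho_1,\rho_2\}$. Apply \eqref{pot2} with $R=\min\{\rho(x),Mf(x)^{-1/\gp}\}$. For $r\le R$, \eqref{average} yields
\[
 \fint_{B_r(x)}|\Delta u|\le\min\{MG(x),\delta r^{-\gp}\}+C_\delta Mf(x).
\]
It also yields $\fint_{B_R(x)}|Du|\le C_\delta R^{-\beta}$. Since $R\,Mf(x)\le R^{-\beta}$, inequality \eqref{hedberg} gives
\[
 G\le C(d,\gamma)\,\delta^{\gamma-1}MG+C_\delta\big(Mf+\rho^{-\gp}\big)\qquad\text{a.e.}
\]
Now $G\in L^q$ and $M$ is bounded on $L^q$. So we may fix $\delta=\delta(d,\gamma)$ small enough to absorb the first term, and we obtain
\begin{equation}\label{absorbed}
 \|G\|_q^q\le C\|f\|_q^q+C\int_{\T^d}\big(\rho_1^{-d}+\rho_2^{-d}\big).
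\end{equation}

\medskip\noindent\textbf{Step 4: counting the bad scales.}
By hypothesis, $\rho_1\ge\min\{r_1,r_0/K\}$. For $t\le r_1$, Chebyshev's inequality and Fubini's theorem give $|\{\rho_1<t\}|\le Ct^d\Lambda^{-q}\|f^-\|_q^q$. Therefore
\[
 \int_{\T^d}\rho_1^{-d}\le C+C\|f^-\|_q^q\log(1/r_0).
\]

For $\rho_2$, choose nested sets $S_0\subset S_1\subset\cdots$, where $S_k$ is a maximal $2^{-k}$-separated subset of $S$. For $y\in S$, let $t_y=2^{-k}$, where $k$ is the first index with $y\in S_k$.

Suppose that the second condition in \eqref{good} fails at $(x,r)$. Choose $k$ with $r/(8K)<2^{-k}\le r/(4K)$. Two points of $S\cap B_{Kr}(x)$ are more than $4\cdot2^{-k}$ apart, so $S_k\cap B_{2Kr}(x)$ contains two distinct points $y,y'$. Label them so that $t_y\le t_{y'}$. Both belong to the first set $S_j$ containing $y$, and so
\[
 r/(8K)<t_y\le\dist(y,y')\le4Kr.
\]
Thus $\dist(x,y)\le16K^2t_y$ and $r^{-d}\le(4K)^dt_y^{-d}$. It follows that
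\[
 \rho_2^{-d}\le r_1^{-d}+(4K)^d\sum_{y\in S}t_y^{-d}\,1_{\{\dist(\cdot,y)\le16K^2t_y\}}.
\]
Hence $\int\rho_2^{-d}\le C+C\#S\le C+C\|f\|_q^q$. Insert both bounds in \eqref{absorbed} and use $\|f\|_q\ge\varepsilon_0$. This proves \eqref{strong}.
\end{proof}

Together with Proposition \ref{example}, this shows that
\begin{equation}\label{upper}
 \Lambda_*\le\Lambda_0<\infty.
\end{equation}

\subsection{Failure at the threshold}

We use the classical ergodic problem; see, e.g., \cite{BS}. For $k\in C^\infty(\T^d)$, there is a unique pair $(u,\omega)\in C^2(\T^d)\times\R$ with $\N[u]=\omega-k$ and $\int u=0$. If $k\ge0$, evaluation at the extrema of $u$ gives $0\le\omega\le\max k$.

Given $0\le g\in C_c^\infty(\R^d)$ and small $\varepsilon>0$, regard $g_\varepsilon=\varepsilon^{-\gp}g(\cdot/\varepsilon)$ as a function on $\T^d$. Let $(u_{\varepsilon,t},\omega_\varepsilon(t))$ be the pair associated with $k=tg_\varepsilon$, for $0\le t\le1$. It vanishes at $t=0$. By \eqref{pointwise}, elliptic regularity and uniqueness, it is continuous in $t$ with values in $C^1\times\R$.

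\begin{lemma}\label{ergodic}
\begin{enumerate}
\item[(a)] If $g$ is not solvable, then $\omega_\varepsilon(1)\to\infty$ as $\varepsilon\to0$.
\item[(b)] Let $\N[u_n]=\omega_n-k_n$ on $\T^d$, with $\omega_n\in[0,1]$, $k_n\rightharpoonup0$ in $L^q$, and $u_n$ bounded in $W^{2,q}$. Then $\omega_n\to0$, and $Du_n\to0$ in $L^t$ for all $t<\gamma q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\varepsilon^{\beta-1}u_{\varepsilon,1}(\varepsilon\,\cdot)$ has source $\varepsilon^{\gp}\omega_\varepsilon(1)-g$ in $B_{1/(2\varepsilon)}$. Suppose that $\omega_\varepsilon(1)$ stays bounded along a sequence. Then \eqref{pointwise} and elliptic regularity give a limit solving $\N[w]=-g$ in $\R^d$, a contradiction.

(b) Any limit point $(u,\omega)$ satisfies $\N[u]=\omega\ge0$. By \eqref{pointwise}, $u\in C^2$. At a minimum of $u$ we find $\omega\le0$, so $\omega=0$. Integrating the equation gives $Du=0$. The claim follows by compact embedding.
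\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm2}]
Suppose that some $g$ with $\|g\|_q\le\varepsilon_0/2$ is not solvable. By Lemma \ref{ergodic}(a), for small $\varepsilon$ there is $t_\varepsilon$ with $\omega_\varepsilon(t_\varepsilon)=\varepsilon_0/2$. The corresponding solutions are bounded in $W^{2,q}$ by \eqref{smalldata}, which contradicts Lemma \ref{ergodic}(b). Hence $\Lambda_*>0$.

If $\gamma\le2$ or $d=2$, part (ii) follows from Proposition \ref{example} and Theorem \ref{thm3}. The proof of Theorem \ref{thm3} does not use (ii). So let $\gamma>2$ and $d\ge3$, and suppose that (ii) fails. Then there is $K$ such that
\begin{equation}\label{assume}
 \|f^-\|_q\le\Lambda_*,\quad\|f\|_q\le\Lambda_*+1\quad\Longrightarrow\quad\|Du\|_{\gamma q}\le K.
\end{equation}

\medskip\noindent\textbf{Step 1: two distant solutions with close sources.}
Take non-solvable $g_n$ with $\|g_n\|_q\le\Lambda_*+1/n$. Rescale $g_n$ to a function $k_n$ supported in $B_{1/n}$, so far that the ergodic constant at $t=1$ exceeds $1$. Denote the resulting branch by $(u_{n,t},\omega_n(t))$. Let $t_n$ be the first $t$ for which $\omega_n(t)=1$ or $\|Du_{n,t}\|_{\gamma q}=K+1$.

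By Lemma \ref{ergodic}(b), $\omega_n(t_n)\to0$. So the second alternative occurs for large $n$. By \eqref{assume}, $t_n>t_n':=\Lambda_*/\|k_n\|_q$ and $\|Du_{n,t_n'}\|_{\gamma q}\le K$. Also $\omega_n(t_n')\to0$ and $\|(t_n-t_n')k_n\|_q\le1/n$. Therefore $z_n=u_{n,t_n}-u_{n,t_n'}$ is bounded in $W^{2,q}$ and satisfies
\[
 \|Dz_n\|_{\gamma q}\ge1,\qquad \|\Delta z_n-b_n\cdot Dz_n\|_q\to0,\qquad\|Dz_n\|_{d'}\to0.
\]
Here $d'=d/(d-1)$, and $b_n$ is bounded in $L^d$ because $\gamma q=d(\gamma-1)$.

\medskip\noindent\textbf{Step 2: blow-up.}
By \eqref{pot2} with $R=1$, \eqref{hedberg} and the maximal theorem,
\[
 \|Dz_n\|_{\gamma q}\le C\|Dz_n\|_1+C\|\Delta z_n\|_q^{1/\gamma}\Big(\sup_{x,\ r\le1}r^{\gp}\fint_{B_r(x)}|\Delta z_n|\Big)^{1/\gp}.
\]
So the supremum is bounded away from zero. Let $\hat z_n$ be the rescaling \eqref{scaling} of $z_n$ at a pair $(x_n,r_n)$ which attains half of it. The equation for $z_n$ and H\"older's inequality give $\|D\hat z_n\|_{L^{d'}(B_1)}\ge c>0$. Since $\|Dz_n\|_{d'}\to0$, we must have $r_n\to0$.

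Along a subsequence, $D\hat z_n$ converges strongly in $L^{d'}_\loc$, and the rescaled drifts $r_nb_n(x_n+r_n\cdot)$ converge weakly in $L^d_\loc$. We obtain a nonconstant $z\in W^{2,q}_\loc(\R^d)$ with
\[
 \Delta z=b\cdot Dz,\qquad b\in L^d(\R^d),\qquad Dz\in L^{\gamma q}(\R^d).
\]

\medskip\noindent\textbf{Step 3: the linear equation has no such solution.}
Write $b=b_1+b_2$, with $\|b_1\|_d$ small and $b_2$ bounded with compact support. Let $\mathcal I=D\Delta^{-1}$. Then
\[
 Dz=\mathcal I(b_1\cdot Dz)+\mathcal I(b_2\cdot Dz),
\]
because the difference of the two sides is harmonic and lies in $L^{\gamma q}$. The last term belongs to $L^2\cap L^{\gamma q}$. By the Hardy--Littlewood--Sobolev inequality, $V\mapsto\mathcal I(b_1\cdot V)$ is a contraction on both $L^2$ and $L^{\gamma q}$. Hence $Dz\in L^2$. After subtracting a constant, $z\in L^{2d/(d-2)}$.

Testing the equation with $(z-k)^+$, $k>0$, gives
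\[
 \|D(z-k)^+\|_2^2\le C\|b\|_{L^d(\{z>k,\ Dz\ne0\})}\|D(z-k)^+\|_2^2.
\]
If $\operatorname{ess\,sup}z>0$, the norm of $b$ on the right tends to zero as $k\uparrow\operatorname{ess\,sup}z$. This forces $(z-k)^+=0$ for some $k<\operatorname{ess\,sup}z$, which is absurd. Thus $z\le0$, and likewise $z\ge0$. This contradicts Step 2.
\end{proof}

\section{The value of the threshold}\label{s5}

In view of \eqref{upper} and scaling, we must show that every $0\le g\in C_c^\infty(B_1)$ with $\|g\|_q<\Lambda_0$ is solvable. By \eqref{pointwise} and elliptic regularity, it suffices to solve $\N[w]=-g-\tau_R$ in $B_R$ for a sequence $R\to\infty$, with constants $\tau_R\to0$.

For smooth $k\ge0$, consider $\N[w]=-tk$ in $B_R$, $0\le t\le1$, with constant boundary values. Bernstein's computation, as in Lemma \ref{liouville}, shows that at an interior maximum of $|Dw|$
\begin{equation}\label{bernstein}
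 |Dw|^{2\gamma-1}\le d\|Dk\|_\infty.
\end{equation}
The linearized operator has bounded drift and no zero-order term, so it is invertible in $W^{2,p}\cap W^{1,p}_0$ for $p>d$. By the implicit function theorem, the constant solution at $t=0$ can therefore be continued in $t$ as long as $|Dw|$ stays bounded on $\partial B_R$.

\subsection{The case $\gamma\le2$}

\begin{proof}[Proof of Theorem \ref{thm3} for $\gamma\le2$]
Let $k=g+\tau_R$, with $\tau_R>0$ so small that $\|k\|_{L^q(B_R)}<\Lambda_0$. Let $w$ solve $\N[w]=-tk$ in $B_R$, with $0<t\le1$ and zero boundary values. Since $\gamma\le2$, a bound on $\|w\|_\infty$ gives a boundary gradient bound by the standard barrier \cite[Theorem~14.1]{GT}. So it suffices to bound $\|w\|_\infty$.

Since $\Delta w>0$, the level sets of $w$ have measure zero. Define $w^*(r)$ by requiring that $E_r=\{w<w^*(r)\}$ has measure $|B_r|$. Put $P(r)=|\partial B_r|$ and
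\[
 F_\#(r)=\frac1{P(r)}\frac d{dr}\int_{E_r}F,\qquad \phi(r)=\frac1{P(r)}\int_{E_r}\Delta w.
\]
The map $F\mapsto F_\#$ is a conditional expectation, so it obeys Jensen's inequality.

The coarea formula and the isoperimetric inequality show that $w^*$ is Lipschitz and that $(w^*)'\le|Dw|_\#$. Differentiating the identity $\int_{\{w<\tau\}}|Dw|^2=\int(\tau-w)^+\Delta w$ gives $(|Dw|^2)_\#=\phi\,(w^*)'$. Hence $(w^*)'\le\phi$ and $(|Dw|^2)_\#\le\phi^2$. Since $\gamma\le2$, we get $(|Dw|^\gamma)_\#\le\phi^\gamma$, and so
\begin{equation}\label{riccati}
 \phi'+\frac{d-1}r\phi\le\phi^\gamma+k_\#,\qquad \phi(r)=O(r)\ \text{ as }r\to0.
\end{equation}

We claim that $\phi<U'$ on $(0,R]$. Otherwise $\phi(\bar r)=U'(\bar r)$ for some $\bar r$. Redefine $\phi=U'$ and $k_\#=0$ for $r>\bar r$, so that \eqref{riccati} holds on $(0,\infty)$. Let $m=\exp(-\gamma\int_0^{|x|}\phi^{\gamma-1})$, which decays like $|x|^{-\gamma N}$. Multiply \eqref{riccati} by $m$ and integrate by parts over $\R^d$. We get
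\[
 \|k_\#\|_q\|m\|_{q'}\ge(\gamma-1)\int\phi^\gamma m=(\gamma-1)^{-\beta}\int|Dm^{1/\gp}|^{\gp}\ge(\gamma-1)^{-\beta}\mathcal S\|m\|_{q'}.
\]
Here $\mathcal S$ is the best constant in the Sobolev inequality $\mathcal S\|\psi\|_{d\gp/N}^{\gp}\le\|D\psi\|_{\gp}^{\gp}$. It is attained by $\psi=(1+|x|^\gamma)^{-N/\gp}$ \cite{Tal1}. For $\phi=W_1'$, with $-\N[W_1]$ in place of $k_\#$, we have $m=(1+|x|^\gamma)^{-N}$ and equality holds throughout. Thus $(\gamma-1)^{-\beta}\mathcal S=\Lambda_0$. This contradicts $\|k_\#\|_q\le\|k\|_{L^q(B_R)}<\Lambda_0$, and the claim follows.

Now $\phi^{\gamma-1}<N/r$ and $N<d-1$, so \eqref{riccati} gives $\phi'\le\|k\|_\infty$. Therefore $\|w\|_\infty\le\int_0^R\phi\le\|k\|_\infty R^2$.
\end{proof}

\subsection{The case $\gamma>2$ and $q_c\le2$}

The symmetrization argument breaks down for $\gamma>2$. We replace it by the following sharp inequality.

\begin{proposition}\label{ABP}
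Let $\gamma>2$ and $1<q=q_c<2$. Suppose that $u\in C^2(\R^d)$, $\N[u]\le0$, and $Du=DU$ for $|x|\ge R$. Then $\|\N[u]\|_q\ge\Lambda_0$.
\end{proposition}

\begin{proof}
Write $\N[u]=-dk$ with $k\ge0$, and put $h=|Du|^\gamma/N$. For $\lambda>0$, set $\mu=h(x)+\lambda$ and
\[
 \Psi_u(x,\lambda)=(y,\rho):=\Big(x-\frac{Du(x)}\mu,\ \frac{(N\lambda)^{1/\gamma}}\mu\Big).
\]
Define also
\[
 \mathbf A=\mu I-\gp h\,e\otimes e-D^2u,\qquad e=Du/|Du|,
\]
with $h\,e\otimes e=0$ where $Du=0$. Its trace is $d(\lambda-k)$. By \eqref{bubble}, if $x$ is a critical point of $u-W_\rho(\cdot-y)$, then $(y,\rho)=\Psi_u(x,\lambda)$ for some $\lambda>0$. Moreover, $\mathbf A$ is then the Hessian of $W_\rho(\cdot-y)-u$ at $x$.

\medskip\noindent\textbf{Step 1: the Jacobian.}
The change of variables $(x,\lambda)\mapsto(x,\mu)$ has Jacobian $1$. The differential of $(x,\mu)\mapsto(y,\log\rho)$ is
\[
 \begin{pmatrix} I-D^2u/\mu& Du/\mu^2\\ -Dh^{T}/(\gamma\lambda)&1/(\gamma\lambda)-1/\mu\end{pmatrix},
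 \qquad Dh=\frac{D^2u\,b}N,\quad b=\gamma|Du|^{\gamma-2}Du.
\]
From the last row, subtract $\mu b^T/(\gamma N\lambda)$ times the first $d$ rows. The last row becomes $(-\mu b^T/(\gamma N\lambda),\,-1/(\gp\lambda))$. The Schur complement of its last entry is $\mathbf A/\mu$. Hence
\begin{equation}\label{jacobian}
 \rho^{-d-1}|\det D\Psi_u|=c\,\lambda^{q-d-1}|\det\mathbf A|,\qquad c=N^{-d/\gamma}/\gp.
\end{equation}
For $u=U$ we have $\mathbf A=\lambda I$. In that case, with $\tau=\lambda/h$, we find $y=\tau x/(1+\tau)$ and $|y|/\rho=\tau^{1/\gp}$. So $\Psi_U$ is a bijection of $(\R^d\setminus\{0\})\times(0,\infty)$.

\medskip\noindent\textbf{Step 2: touching from above.}
Let $(y,\rho)=\Psi_U(x_0,\lambda_0)$ with $0<|x_0|<R$, so that $y\ne0$. As $|x|\to\infty$,
\[
 u(x)-W_\rho(x-y)=\mathrm{const}+y\cdot DU(x)+o(|x|^{-\beta}).
\]
This function has a limit at infinity, and exceeds that limit far out in the direction $y$. So it attains its maximum at some point $x$. Since $\Psi_u=\Psi_U$ outside $B_R$ and $\Psi_U$ is injective, $x\in B_R$. At $x$ we have $\mathbf A\ge0$. Hence $\lambda\ge k$ and $\det\mathbf A\le(\lambda-k)^d$.

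Let $K$ be large. The condition $\rho>N^{1/\gamma}K^{-1/\gp}$ is equivalent to $\lambda+h<K^{1/\gp}\lambda^{1/\gamma}$. For $u$, uniformly in $B_R$, it implies $\lambda<\lambda_+(x)$, where $\lambda_+=K-\gp h+O(1/K)$. Define
\[
 \Theta(t)=\int_{\{\ell>0:\ \ell+t<\ell^{1/\gamma}\}}\ell^{q-1}\,d\ell,\qquad h_U=N^\beta|x|^{-\gp}.
\]
Measure the set of the above pairs $(y,\rho)$ satisfying this condition, with respect to $\rho^{-d-1}dy\,d\rho$. The area formula and \eqref{jacobian}, applied to both $U$ and $u$, give
\begin{equation}\label{area}
 \int_{B_R}K^q\,\Theta(h_U/K)\,dx\le\int_{B_R}\int_0^{\lambda_+}(1-k/\lambda)_+^d\,\lambda^{q-1}\,d\lambda\,dx.
\end{equation}

\medskip\noindent\textbf{Step 3: cancellation of the divergent terms.}
The function $\Theta$ vanishes for large $t$, and $\Theta(t)=1/q-\gp t+O(t^2)$ as $t\to0$. Since $1<q<2$, the integrals
\[
 \kappa=\int_0^\infty\big[(1-t)_+^d-1+d\,t\big]\frac{dt}{t^{q+1}},\qquad
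 \kappa_*=\int_0^\infty\Big[\Theta(t)-\frac1q+\gp t\Big]\frac{dt}{t^{q+1}}
\]
converge. The first integrand is nonnegative. So the inner integral on the right of \eqref{area} is at most
\[
 \frac{\lambda_+^q}q-\frac{dk\lambda_+^{q-1}}{q-1}+\kappa k^q
 =\frac{K^q}q-\frac{\gp}NK^{q-1}\Delta u+\kappa k^q+O(K^{q-2}).
\]
Here we used $q-1=N/\gp$ and $\Delta u=Nh+dk$. Next, $\Delta U=Nh_U$, and the substitution $t=h_U/K$ shows that the left side of \eqref{area} equals
\[
 \int_{B_R}\Big(\frac{K^q}q-\frac{\gp}NK^{q-1}\Delta U\Big)dx+q|B_1|N^{\beta q}\kappa_*+o(1).
\]
By the divergence theorem, $\int_{B_R}\Delta u=\int_{B_R}\Delta U$. Letting $K\to\infty$, we obtain
\begin{equation}\label{renormalized}
 \kappa\int k^q\ge q|B_1|N^{\beta q}\kappa_*.
\end{equation}

\medskip\noindent\textbf{Step 4: the constants.}
For $\operatorname{Re}a<0$, Fubini's theorem gives
\[
 \int_0^\infty(1-t)_+^d\frac{dt}{t^{a+1}}=B(-a,d+1),\qquad
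 \int_0^\infty\Theta(t)\frac{dt}{t^{a+1}}=-\frac{\gp}aB(d-a\beta,1-a).
\]
Subtracting the first two Taylor terms of each integrand continues these Mellin transforms to $1<\operatorname{Re}a<2$. At $a=q$ we have $d-q\beta=q$, and so
\[
 \kappa=\frac{\Gamma(-q)\Gamma(d+1)}{\Gamma(d+1-q)}>0,\qquad\kappa_*=\gp\,\Gamma(q)\Gamma(-q).
\]
Since $\gp q=d$ and $(d-q)/d=1/\gamma$, inequality \eqref{renormalized} becomes
\[
 \int k^q\ge N^{\beta q}\frac{|\mathbb S^{d-1}|}\gamma B(q,d-q)=(\Lambda_0/d)^q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} for $\gamma>2$ and $q_c\le2$]
First let $q<2$. Put $\alpha=1-\beta>0$, and normalize $U=N^\beta|x|^\alpha/\alpha$. Suppose that $0\le g\in C_c^\infty(B_1)$ is not solvable. We show that $\|g\|_q\ge\Lambda_0$.

\medskip\noindent\textbf{Step 1: an entire solution close to $U$.}
By \eqref{pointwise}, every solution of $\N[w]=-tg$ in $B_R$, with $R\ge3$ and $t\in[0,1]$, satisfies $|w-w(0)|\le C_0$ on $\overline B_1$. Let $a=C_0+U(1)$. Take $R$ so large that $U(R)>a$ and there is no solution in $B_R$ for $t=1$.

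Continue the solution with boundary value $U(R)$ from $t=0$. As long as $w(0)\ge a$, comparison gives $U\le w\le U(R)$ in $B_R\setminus B_1$. This bounds $|Dw|$ on $\partial B_R$. The branch therefore reaches a parameter $t_R<1$ at which $w(0)=a$. For this solution, comparison gives $U\le w\le U+2C_0$ in $B_R\setminus B_1$.

Letting $R\to\infty$, we obtain $t\in[0,1]$ and $w\in C^2(\R^d)$ with $\N[w]=-tg$, such that $z=w-U$ is bounded. By \eqref{pointwise}, $|Dw|\le C(1+|x|)^{-\beta}$. For $|x|\ge2$, $z$ thus solves a homogeneous linear equation with drift $O(1/|x|)$. Interior estimates give $|Dz|\le C|x|^{-1}$ and $|\Delta z|\le C|x|^{-2}$ for $|x|\ge4$.

\medskip\noindent\textbf{Step 2: gluing to $U$.}
Let $T$ be large and $\theta=1-T^{-\alpha/2}$. Let $\chi$ be a standard cutoff, equal to $1$ on $B_T$ and supported in $B_{2T}$. Put $u=\theta(U+\chi z)$ in $B_{3T}$. Extend $u$ radially by $u'=\vartheta U'$. Here $\vartheta$ is smooth and nondecreasing, equals $\theta$ for $r\le3T$ and $1$ for $r\ge4T$, and satisfies $\vartheta'\le C(1-\theta)/T$. Then
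\[
 -\N[u]=\begin{cases}
 \theta tg+(\theta-\theta^\gamma)|Dw|^\gamma,&|x|\le T,\\
 (\theta-\theta^\gamma)|D(U+\chi z)|^\gamma+O(T^{-2}),&T\le|x|\le2T,\\
 \vartheta'U'+(\vartheta-\vartheta^\gamma)(U')^\gamma,&|x|\ge2T.
 \end{cases}
\]
In the middle region, the first term is comparable to $T^{-\gp-\alpha/2}$. It dominates $T^{-2}=T^{-\gp-\alpha}$. Hence $\N[u]\le0$ for large $T$, and Proposition \ref{ABP} gives
\[
 \Lambda_0\le\|\N[u]\|_q\le\|g\|_q+CT^{-\alpha/2}(\log T)^{1/q}.
\]
Letting $T\to\infty$ proves the claim.

\medskip\noindent\textbf{Step 3: the case $q_c=2$.}
Here $d=\gamma=3$. Suppose that $\|g\|_2<\Lambda_0(3,3)$. By continuity, $\|g\|_{q_c(\gamma)}<\Lambda_0(3,\gamma)$ for $\gamma<3$ close to $3$. So for these $\gamma$ there are entire solutions $w_\gamma$. Their gradients vanish at infinity by \eqref{pointwise}, and are therefore bounded uniformly in $\gamma$ by \eqref{bernstein}. A limit as $\gamma\uparrow3$ shows that $g$ is solvable for $\gamma=3$.
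\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BS} G. Barles and P. E. Souganidis, Space-time periodic solutions and long-time behavior of solutions to quasi-linear parabolic equations, \emph{SIAM J. Math. Anal.} 32 (2001).

\bibitem{Cab} X. Cabr\'e, Elliptic PDE's in probability and geometry: symmetry and regularity of solutions, \emph{Discrete Contin. Dyn. Syst.} 20 (2008).

\bibitem{CG} M. Cirant and A. Goffi, On the problem of maximal $L^q$-regularity for viscous Hamilton--Jacobi equations, \emph{Arch. Ration. Mech. Anal.} 240 (2021).

\bibitem{CGL} M. Cirant, A. Goffi and T. Leonori, Gradient estimates for quasilinear elliptic Neumann problems with unbounded first-order terms, arXiv:2211.03760.

\bibitem{CKWZ} M. Cirant, F. Kong, J. Wei and X. Zeng, Critical mass phenomena and blow-up behavior of ground states in stationary second order mean-field games systems with decreasing cost, arXiv:2405.05484.

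\bibitem{CV} M. Cirant and G. Verzini, Local H\"older and maximal regularity of solutions of elliptic equations with superquadratic gradient terms, \emph{Adv. Math.} 409 (2022).

\bibitem{DP} A. Dall'Aglio and A. Porretta, Local and global regularity of weak solutions of elliptic equations with superquadratic Hamiltonian, \emph{Trans. Amer. Math. Soc.} 367 (2015).

\bibitem{FM} V. Ferone and B. Messano, Comparison and existence results for classes of nonlinear elliptic equations with general growth in the gradient, \emph{Adv. Nonlinear Stud.} 7 (2007), 31--46.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{G23} A. Goffi, On the optimal $L^q$-regularity for viscous Hamilton--Jacobi equations with subquadratic growth in the gradient, arXiv:2112.02676.

\bibitem{G26} A. Goffi, Quantitative maximal $L^2$-regularity for viscous Hamilton--Jacobi PDEs in 2D and Mean Field Games, arXiv:2603.09515.

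\bibitem{Gue} A. Guerra, Quasiconvexity of the Burkholder function on symmetric matrices, arXiv:2608.23388.

\bibitem{Hed} L. I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972).

\bibitem{Kong} F. Kong, Endpoint maximal regularity for superquadratic Hamilton--Jacobi equations and applications to ergodic mean-field games systems, arXiv:2608.25066.

\bibitem{KZ} F. Kong and X. Zeng, Maximal regularity and existence for superquadratic parabolic Hamilton--Jacobi equations: the endpoint case, arXiv:2609.33798.

\bibitem{Lions} P.-L. Lions, Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre, \emph{J. Analyse Math.} 45 (1985).

\bibitem{MTY} G. N. Memana, N. S. Trudinger and P.-L. Yung, Fractional elementary symmetric functions and Hessian estimates in the plane, arXiv:2610.19410.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, \emph{Duke Math. J.} 139 (2007).

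\bibitem{Sv} V. \v Sver\'ak, New examples of quasiconvex functions, \emph{Arch. Rational Mech. Anal.} 119 (1992).

\bibitem{Tal1} G. Talenti, Best constant in Sobolev inequality, \emph{Ann. Mat. Pura Appl.} 110 (1976).

\bibitem{Tal2} G. Talenti, Elliptic equations and rearrangements, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 3 (1976).

\end{thebibliography}
\end{document}
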